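\documentclass[twoside,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Fr}{\mathbb{F}}
\newcommand{\Th}{\mathbf{Th}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ul}{\underline}

\begin{document}
\title[The fiber sequence for cobordism categories of surfaces]{A short proof of Raptis's fiber sequence for cobordism categories of surfaces}
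\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA_{g,d}$ be the cobordism category generated by cylinders and by the surface of genus $g$ with $d$ incoming boundary circles. Raptis proved that $B\cA_{g,d}$ is the base of a homotopy fiber sequence whose other two terms are free infinite loop spaces. We give a short proof, uniform in $g$ and $d$. A chain of composable cobordisms splits into the cylinders that run through it and a chain that ends at the empty manifold. This makes a certain square of spectra a homotopy pushout in each simplicial degree, and the fiber sequence is obtained by realising the square.
\end{abstract}
\maketitle

\section{Introduction}

Disjoint union makes the classifying space of a cobordism category into an infinite loop space, and one would like to know the corresponding spectrum. For surfaces this question is tied to the stable mapping class group by work of Tillmann \cite{Ti}. Galatius, Madsen, Tillmann and Weiss \cite{GMTW} answered it for the full cobordism category in every dimension.

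Raptis \cite{Ra} answered it for a family of subcategories $\cA_{g,d}$ of the surface category, where $g\geq 0$ and $d\geq 1$. A connected morphism of $\cA_{g,d}$ is a cylinder from one circle to one circle, or a surface of genus $g$ from $d$ circles to the empty manifold. His main theorem is that there is a homotopy fiber sequence of infinite loop spaces
\begin{equation}\label{seq1}
QB\Diff^+(\Sigma_g^{(d)})_+\to QBSO(2)_+\to B\cA_{g,d}.
\end{equation}
The group $\Diff^+(\Sigma_g^{(d)})$ consists of the orientation-preserving diffeomorphisms of the closed surface $\Sigma_g$ that preserve a set of $d$ marked points, and the first map comes from their differentials at these points. For the ordinary category $\mathbb{A}_d=\pi_0\cA_{g,d}$ he obtains the companion sequence
\begin{equation}\label{seq2}
Q(B\Sigma_d)_+\to QS^0\to B\mathbb{A}_d.
\end{equation}
These identify $B\cA_{0,2}$ and $B\mathbb{A}_2$ with infinite loop spaces of Thom spectra.

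The proof in \cite{Ra} computes a family of comma categories, stabilises them, and shows that morphisms act on the resulting telescopes by homology equivalences. A generalised group completion theorem then gives a homology fiber sequence, which is turned into a homotopy fiber sequence by the plus construction and the Whitehead theorem for nilpotent spaces.

Our proof has none of these steps. Let $\cA$ be either category, let $\cA/0$ be the category of objects over the empty manifold, and write $i$ for the subcategory of isomorphisms. We show that
\[
\xymatrix{ i(\cA/0)\ar[r]\ar[d] & \cA/0\ar[d]\\ i\cA\ar[r] & \cA }
\]
induces a homotopy pushout of spectra. The reason is that, on groupoids of chains of $p$ composable morphisms, the right column is the product of the left column with the groupoid of chains ending at $0$. Now $\cA/0$ has a terminal object, and the two categories on the left are free symmetric monoidal categories. The fiber sequence follows, together with its maps and their infinite loop structure. The only results of infinite loop space theory that we need are Segal's machine and the Barratt--Priddy--Quillen--Segal theorem. Both are also used in \cite{Ra}, and from \cite{Ra} itself we take only the definitions.

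The argument has several antecedents. The suggestion that \eqref{seq1} should be read as a presentation by generators and relations is made in the introduction of \cite{Ra}. The opposite of $\mathbb{A}_d$ is an instance of Quillen's construction $\langle S,X\rangle$. Our Theorem \ref{cofiber} is thus a relative of his fibration $S^{-1}S\to S^{-1}X\to\langle S,X\rangle$ \cite{Gr} and of Thomason's mapping cones \cite{Th}, and we do not claim the principle behind it as new. We prove it directly, without Theorem B, the homology calculation for $S^{-1}X$, or homotopy colimits of permutative categories. Splitting a simplicial object degreewise as a product is a device of Segal \cite{Se} and Waldhausen \cite[\S1.5]{Wa}. Decompositions of cobordisms into connected pieces are used systematically by Steinebrunner \cite{St} and Barkan--Steinebrunner \cite{BS}, and the subcategory of cylinders is also studied by Giansiracusa \cite{Gi}.

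\medskip
\noindent\textit{Organisation of the paper.} Section \ref{sec2} establishes the pushout for any permutative category whose chains split. Section \ref{sec3} checks the splitting for $\mathbb{A}_d$, allowing arbitrary labels on the components, and proves \eqref{seq2}. In Section \ref{sec4} we take the labels that define $\cA_{g,d}$, translate from mapping class groups to diffeomorphism groups, and obtain \eqref{seq1} and the two Thom spectra.

\section{Preliminaries on Classifying Spectra}\label{sec2}

\subsection{Segal's machine}
The realisation of a multisimplicial set is its diagonal. Realisation preserves degreewise weak equivalences. Since it is a homotopy colimit, it also preserves degreewise homotopy pushout squares of spectra.

A permutative category $(\cC,\sqcup,0)$ is a symmetric monoidal category that is strictly associative and unital. Our symmetric monoidal functors preserve $0$ strictly and $\sqcup$ up to coherent isomorphism. A simplicial permutative category is a simplicial object in permutative categories and strict functors. All constructions are applied to it degreewise, and $B\cC$ is the realisation of its degreewise nerve.

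Segal \cite[\S\S1--2]{Se} associates functorially to $\cC$ a special $\Gamma$-space with underlying space $B\cC$, and hence a spectrum $\K(\cC)$; see \cite{BF} for the simplicial setting. If $\cC$ is simplicial, then $\K(\cC)$ is the realisation of $[q]\mapsto\K(\cC_q)$. We use the following standard facts.

\begin{itemize}
\item[(K1)] $\K$ preserves finite products. A symmetric monoidal functor that induces a weak equivalence of classifying spaces induces an equivalence of spectra.
\item[(K2)] The natural map $B\cC\to\Omega^\infty\K(\cC)$ is a weak equivalence if the monoid $\pi_0B\cC$ is a group.
\item[(K3)] (Barratt--Priddy--Quillen--Segal \cite[\S3]{Se}.) Let $\Fr\cG=\coprod_{n\geq0}\Sigma_n\wr\cG$ be the free permutative category on a simplicial groupoid $\cG$. The inclusion of $\cG$ induces an equivalence $\Sigma^\infty B\cG_+\to\K(\Fr\cG)$.
\end{itemize}
For a simplicial group $G$, the map in (K2) for $\cC=\Fr G$ therefore restricts to the usual maps
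\[
\theta\colon B(\Sigma_d\wr G)\simeq E\Sigma_d\times_{\Sigma_d}(BG)^d\to QBG_+,
\]
which are natural in $G$.

\subsection{Groupoids of chains}
Let $\cC^{[p]}$ be the category of chains $c=(c_0\to\cdots\to c_p)$ in a category $\cC$, and let $i_p\cC$ be its subcategory of isomorphisms. We write $i\cC=i_0\cC$ and regard objects of $\cC$ as constant chains. The simplicial groupoid $i_\bullet\cC$ is Rezk's classifying diagram \cite{Re}. The next lemma is a form of Waldhausen's swallowing lemma \cite[\S1.6]{Wa}.

\begin{lemma}\label{swallow}
The inclusions $i_\bullet\cC\to\cC^{[\bullet]}\leftarrow\cC$ induce weak equivalences of classifying spaces.
\end{lemma}
\begin{proof}
Each functor $\cC\to\cC^{[p]}$ is left adjoint to $c\mapsto c_0$, so it is a weak equivalence. This deals with the second inclusion. For the first, take nerves, fix the nerve degree $n$ and let $p$ vary. We obtain the nerve of the inclusion $\mathcal{E}\subset\cC^{[n]}$ of the full subcategory of chains of isomorphisms. The functor $\cC\to\mathcal{E}$ is an equivalence of categories, and $\cC\to\cC^{[n]}$ is a weak equivalence. Hence $\mathcal{E}\subset\cC^{[n]}$ is a weak equivalence.
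\end{proof}

\subsection{The cofiber sequence}
Let $\cC$ be permutative. Then $\cC^{[p]}$ and $i_p\cC$ are permutative under termwise sum. The category $\cC/0$ of pairs $(x,u\colon x\to0)$ is permutative under $(x,u)\sqcup(x',u')=(x\sqcup x',u\sqcup u')$. Let $\cZ_p\subset i_p\cC$ be the permutative subgroupoid consisting of the chains with $c_p=0$ and the isomorphisms $f$ with $f_p=1_0$.

\begin{definition}
We call $\cC$ \emph{split} if, for every $p\geq0$, the functor
\[
\Phi\colon i\cC\times\cZ_p\to i_p\cC,\qquad (x,z)\mapsto x\sqcup z,
\]
is an equivalence of groupoids. A simplicial permutative category is split if it is split in every degree.
\end{definition}

\begin{theorem}\label{cofiber}
If $\cC$ is a split simplicial permutative category, then the forgetful functor and the inclusion induce a homotopy cofiber sequence of spectra
\[
\K(i(\cC/0))\to\K(i\cC)\to\K(\cC).
\]
\end{theorem}
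\begin{proof}
Put $\cD=\cC/0$. It has a terminal object in every degree, so $\K(\cD)\simeq *$. It is therefore enough to show that $\K$ takes the first of the following squares to a homotopy pushout:
\[
\xymatrix{ i\cD\ar[r]\ar[d] & \cD\ar[d]\\ i\cC\ar[r] & \cC }
\qquad\quad
\xymatrix{ i\cD\ar[r]\ar[d] & i_p\cD\ar[d]\\ i\cC\ar[r] & i_p\cC }
\qquad\quad
\xymatrix{ i\cD\ar[r]\ar[d] & i\cD\times\cZ_p\ar[d]\\ i\cC\ar[r] & i\cC\times\cZ_p. }
\]
This can be checked degreewise, so we may assume that $\cC$ is an ordinary permutative category. The inclusions of Lemma \ref{swallow} are strictly symmetric monoidal and natural in $\cC$, and they agree on $i\cC$. Hence it suffices to treat the second square for each $p$.

An object of $i_p\cD$ is a chain $c$ in $\cC$ together with a morphism $u\colon c_p\to0$. A morphism $(c,u)\to(c',u')$ is an isomorphism $f\colon c\to c'$ with $u'f_p=u$. The composite of $\Phi$ with evaluation at $p$ is the projection to $i\cC$. Consequently $\Phi$ lifts to a functor
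\[
\Phi'\colon i\cD\times\cZ_p\to i_p\cD,\qquad((x,u),z)\mapsto(x\sqcup z,u),
\]
which is fully faithful because $\Phi$ is. It is also essentially surjective, since an isomorphism $f\colon x\sqcup z\to c$ is an isomorphism $(x\sqcup z,uf_p)\to(c,u)$.

The symmetry of $\cC$ makes $\Phi$ and $\Phi'$ symmetric monoidal. Together with the identities of $i\cC$ and $i\cD$, they form an equivalence from the third square to the second. By (K1), $\K$ takes the third square to a homotopy pushout: the induced map between the cofibers of its rows is the identity of $\K(\cZ_p)$.
\end{proof}

\section{The Cobordism Categories $\mathbb{A}_d$ with Labels}\label{sec3}

\subsection{Definition of $\cA(G,P)$}
Fix $d\geq1$ and write $\ul n=\{1,\dots,n\}$. Let $G$ be a group, let $W=\Sigma_d\wr G$, and let $P$ be a right $W$-set. We picture an element of $W$ over $\pi\in\Sigma_d$ as $d$ strands $j\to\pi(j)$, each labelled by an element of $G$.

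The category $\cA(G,P)$ has one object for each integer $n\geq0$. A morphism $m\to k$ consists of
\begin{itemize}
\item[(a)] an injection $\iota\colon\ul k\to\ul m$, with a label in $G$ for each pair $(\iota(j),j)$; we call this pair a \emph{cylinder} from $\iota(j)$ to $j$;
\item[(b)] a partition of $\ul m\setminus\iota(\ul k)$ into subsets of size $d$, called \emph{caps}, with a label in $P$ for each cap.
\end{itemize}
In a composite $v\circ u$, consecutive cylinders are joined and their labels are multiplied. The caps of $u$ are kept. A cap of $v$ with label $x$ is joined to the $d$ cylinders of $u$ that end in it, and the resulting cap has label $xw$. Here $w\in W$ is the element formed by these cylinders when their sources and their targets are each numbered in increasing order.

Placing morphisms side by side makes $\cA(G,P)$ permutative. The construction is functorial in $(G,P)$. So a simplicial group $G$ and a simplicial $W$-set $P$ give a simplicial permutative category. When $G$ and $P$ are points, a morphism records only which boundary circles lie on the same component, and $\cA(1,*)=\mathbb{A}_d$.

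\subsection{The homotopy fiber sequences}
Write $\cA=\cA(G,P)$. The next two lemmas are degreewise statements, so in their proofs $G$ and $P$ are discrete. The isomorphisms of $\cA$ are the morphisms without caps. In particular, any renumbering of the elements of $\ul m$ is an isomorphism.

\begin{lemma}\label{split}
$\cA$ is split.
\end{lemma}
\begin{proof}
Let $c$ be a chain with $c_p=k$. Say that an element of $\ul{c_j}$ \emph{survives} if it is the source of a cylinder of the composite $c_j\to c_p$. There are $k$ survivors in each $\ul{c_j}$, and after renumbering we may assume that they come first. In each morphism of the chain, no element of a cap survives, and the source of a cylinder survives exactly when its target does. Therefore $c=y\sqcup z$, where $y$ is a chain of automorphisms of $k$ and $z\in\cZ_p$. Since $y$ is isomorphic to a constant chain, $\Phi$ is essentially surjective.

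An isomorphism of chains preserves survivors. So every isomorphism $x\sqcup z\to x'\sqcup z'$ is uniquely the sum of an isomorphism of constant chains $x\to x'$ and an isomorphism $z\to z'$. The former is just a morphism of $i\cA$, and the latter lies in $\cZ_p$. Hence $\Phi$ is fully faithful.
\end{proof}

Let $P/\!\!/W$ be the full subgroupoid of $i(\cA/0)$ on the morphisms $d\to0$. Its objects are the elements $x\in P$, and it has a morphism $xw\to x$ for each $w\in W$. Its classifying space is thus the homotopy orbit space $P_{hW}$.

\begin{lemma}\label{free}
We have $i\cA=\Fr G$, and the functor $\Fr(P/\!\!/W)\to i(\cA/0)$ given by $(x_1,\dots,x_n)\mapsto x_1\sqcup\dots\sqcup x_n$ is an equivalence.
\end{lemma}
\begin{proof}
The first claim says that the automorphism group of $n$ is $\Sigma_n\wr G$, which holds by definition. A morphism to $0$ consists only of caps, and after renumbering it is a sum of single caps. An isomorphism between two such sums takes caps to caps. So it amounts to a bijection between the two sets of caps and a morphism of $P/\!\!/W$ for each cap.
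\end{proof}

\begin{theorem}\label{general}
Let $G$ be a simplicial group and $P$ a non-empty simplicial $W$-set. There is a homotopy fiber sequence of infinite loop spaces
\[
Q(P_{hW})_+\to QBG_+\to B\cA(G,P).
\]
Its maps are the infinite loop maps that extend $P_{hW}\to BW\xrightarrow{\theta}QBG_+$ and the inclusion $BG\to B\cA(G,P)$ of the automorphisms of $1$.
\end{theorem}
\begin{proof}
Theorem \ref{cofiber} applies by Lemma \ref{split}. By Lemma \ref{free} and (K3), it gives a cofiber sequence
\[
\Sigma^\infty(P_{hW})_+\to\Sigma^\infty BG_+\to\K(\cA).
\]
The maps are as stated, because the forgetful functor restricts on $P/\!\!/W$ to the projection to $W\subset\Fr G$. A cofiber sequence of spectra is a fiber sequence, and remains one after applying $\Omega^\infty$. Finally, there is a morphism $d\to0$, so $\pi_0B\cA\cong\Z/d$. By (K2), $B\cA\simeq\Omega^\infty\K(\cA)$.
\end{proof}

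Taking $G$ and $P$ to be points gives \eqref{seq2}.

\begin{corollary}[Raptis]\label{mainA}
For every $d\geq1$ there is a homotopy fiber sequence of infinite loop spaces $Q(B\Sigma_d)_+\to QS^0\to B\mathbb{A}_d$ whose first map extends $\theta\colon B\Sigma_d\to QS^0$. \qed
\end{corollary}

\section{The Cobordism Categories $\cA_{g,d}$}\label{sec4}

\subsection{Definition of $\cA_{g,d}$}
Fix $g\geq0$ and an orientation-preserving embedding $e\colon\ul d\times D^2\to\Sigma_g$. The centres of the discs are the marked points. Removing the open discs leaves a surface $F$ with boundary $\ul d\times S^1$. Let $\Gamma$ be the mapping class group of those orientation-preserving diffeomorphisms of $F$ that act on the boundary by a permutation of $\ul d$. Taking this permutation defines a surjection $\Gamma\to\Sigma_d$, $\gamma\mapsto\bar\gamma$, with kernel the usual mapping class group $\Gamma_{g,d}$. The Dehn twists $t_1,\dots,t_d$ about the boundary circles satisfy $\gamma t_j\gamma^{-1}=t_{\bar\gamma(j)}$.

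The morphism spaces of $\cA_{g,d}$ are the classifying spaces of groupoids of cobordisms and mapping classes. We spell out the model of \cite[\S5]{Ra}. The groupoid of cylinders has one object, with automorphism group $\Z$ generated by the Dehn twist. The groupoid $\cP$ of cobordisms $d\to0$ has an object for each $\sigma\in\Sigma_d$, namely $F$ with the boundary circle $\sigma(j)$ as its $j$-th incoming circle. A morphism $\sigma\to\tau$ is an element $\gamma\in\Gamma$ with $\bar\gamma\sigma=\tau$. Gluing on cylinders $j\to\pi(j)$, where the cylinder that ends at $j$ is twisted $z_j$ times, turns this morphism into
\begin{equation}\label{glue}
\gamma\prod_j t_{\sigma(j)}^{z_j}\colon\ \sigma\pi\to\tau\pi.
\end{equation}

From now on, $G$ is the nerve of $\Z$, a simplicial abelian group, and $P$ is the nerve of $\cP$, with the action of $W=\Sigma_d\wr G$ given by \eqref{glue}. Every component of a cobordism has boundary, so a mapping class relative to the boundary is given by one mapping class for each component. Thus $\cA_{g,d}$ is $\cA(G,P)$ with its simplicial sets of morphisms geometrically realised.

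\subsection{The homotopy fiber sequence}
Theorem \ref{general} already gives a fiber sequence with base $B\cA_{g,d}$. It remains to express $P_{hW}\to BW$ in terms of diffeomorphisms.

The group $R=\Sigma_d\wr SO(2)$ acts on $\ul d\times D^2$. Let $\Diff_e\subset\Diff^+(\Sigma_g^{(d)})$ be the subgroup of those $f$ for which $fe=e\rho(f)$ with $\rho(f)\in R$. Thus $\rho(f)$ is the differential of $f$ at the marked points. We recall three classical facts, valid for all $g\geq0$ and $d\geq1$.
\begin{itemize}
\item[(D1)] The inclusion $\Diff_e\subset\Diff^+(\Sigma_g^{(d)})$ is a weak equivalence, and $\rho\colon\Diff_e\to R$ is a surjective Serre fibration.
\item[(D2)] Restriction to $F$ gives a weak equivalence $\ker\rho\to\Gamma_{g,d}$.
\item[(D3)] A path in $\Diff_e$ that starts at the identity and turns the $j$-th disc $z_j$ full times, for each $j$, ends in the mapping class $\prod_jt_j^{z_j}$.
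\end{itemize}
For (D1), consider the space of orientation-preserving embeddings $\ul d\times D^2\to\Sigma_g$ that take the centres onto the marked set. The map $f\mapsto fe$ from $\Diff^+(\Sigma_g^{(d)})$ to this space is a fibration \cite{Pa}, and it is surjective by the disc theorem. The inclusion of the subspace $eR$ is a weak equivalence by uniqueness of tubular neighbourhoods, and its preimage is $\Diff_e$. Up to uniqueness of collars, (D2) is the theorem that $\Diff(F,\partial F)$ has contractible components when $\partial F\neq\emptyset$ \cite{Sm,ES,Gm}. For (D3), the class in question depends only on the loop in $R$. Lifting the loop by rotations that are damped off in a collar of $\partial F$ produces the Dehn twists. We choose the sign of the twists accordingly.

Let $G'\subset\Sing SO(2)$ be the group of singular simplices with all vertices at $1$. The inclusion and the winding numbers of edges give homomorphisms
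\begin{equation}\label{circle}
G\longleftarrow G'\longrightarrow\Sing SO(2).
\end{equation}
Both are weak equivalences, and the first is surjective. Put $W'=\Sigma_d\wr G'$. We form classifying spaces of topological groups from their singular complexes.

\begin{proposition}\label{orbits}
There is a commutative diagram
\[
\xymatrix{
P_{hW}\ar[d] & X\ar[l]_-{\simeq}\ar[r]^-{\simeq}\ar[d] & B\Diff_e\ar[d]^{B\rho}\\
BW & BW'\ar[l]_-{\simeq}\ar[r]^-{\simeq} & BR
}
\]
whose bottom row is induced by \eqref{circle}.
\end{proposition}
\begin{proof}
Let $H\subset\Sing\Diff_e$ be the preimage of $W'\subset\Sing R$. By (D1), this inclusion is a weak equivalence and $H\to W'\to W$ is surjective. The vertices $h_0,\dots,h_q$ of a simplex $h\in H_q$ lie in $\rho^{-1}(\Sigma_d)$, so they have mapping classes $[h_k]\in\Gamma$.

Let $E$ be the contractible simplicial set with $E_q=\Gamma^{q+1}$, and let $H$ act on it by $(\gamma_k)_k\cdot h=(\gamma_k[h_k])_k$. Put $X=E_{hH}$. The weak equivalences $X\to BH\to B\Diff_e$ give the right square.

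The map
\[
E\to P,\qquad(\gamma_0,\dots,\gamma_q)\mapsto
\bigl(\bar\gamma_0\xrightarrow{\gamma_1\gamma_0^{-1}}\bar\gamma_1\to\cdots\to\bar\gamma_q\bigr),
\]
identifies $P$ with the quotient of $E$ by the free right action of $\Gamma_{g,d}$. We claim that it is equivariant with respect to $H\to W$. As $P$ is a nerve, it suffices to check this on edges. Let $h\in H_1$ have permutation $\pi$, and let $z_j$ be the winding number of the strand that ends at $j$. Applying (D3) to the path $hh_0^{-1}$ gives
\begin{equation}\label{twist}
[h_1][h_0]^{-1}=\prod_jt_j^{z_j}.
\end{equation}
So $(\gamma_0,\gamma_1)\cdot h$ is sent to
\[
\gamma_1\Bigl(\prod_jt_j^{z_j}\Bigr)\gamma_0^{-1}
=\gamma_1\gamma_0^{-1}\prod_jt_{\bar\gamma_0(j)}^{z_j}\colon\ \bar\gamma_0\pi\to\bar\gamma_1\pi,
\]
in agreement with \eqref{glue}. We obtain the map $X\to P_{hW}$ and the left square.

Let $L$ be the kernel of $H\to W$. By \eqref{twist}, all vertices of a simplex of $L$ have the same mapping class, so $L$ acts on $E$ through a homomorphism $L\to\Gamma_{g,d}$. The quotient of $L$ by $\Sing(\ker\rho)$ is the kernel of $W'\to W$, which is contractible. By (D2), $L\to\Gamma_{g,d}$ is therefore a weak equivalence. On homotopy fibers over the connected space $BW$, the map $X\to P_{hW}$ is the composite
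\[
E_{hL}\xrightarrow{\simeq}E_{h\Gamma_{g,d}}\xrightarrow{\simeq}E/\Gamma_{g,d}=P.
\]
Hence it is a weak equivalence.
\end{proof}

\begin{theorem}[Raptis]\label{mainB}
For all $g\geq0$ and $d\geq1$ there is a homotopy fiber sequence of infinite loop spaces
\[
QB\Diff^+(\Sigma_g^{(d)})_+\to QBSO(2)_+\to B\cA_{g,d}.
\]
The first map is the infinite loop map that extends
\[
B\Diff^+(\Sigma_g^{(d)})\simeq B\Diff_e\xrightarrow{B\rho}B(\Sigma_d\wr SO(2))\xrightarrow{\theta}QBSO(2)_+,
\]
where $\rho$ is the differential at the marked points. The second is induced by the inclusion of the cylinders.
\end{theorem}
\begin{proof}
Combine Theorem \ref{general} with Proposition \ref{orbits}, using (D1) and the naturality of $\theta$ with respect to \eqref{circle}.
\end{proof}

\subsection{The homotopy types of $\mathbb{A}_2$ and $\cA_{0,2}$}
We finish by recovering the two Thom spectra, by the same deduction as in \cite{Ra}. Let $U$ be a subgroup of index two in a compact Lie group $V$. The action of $V$ on itself, viewed as a free right $U$-space, gives a homomorphism $V\to\Sigma_2\wr U$. The transfer of the double covering $BU\to BV$ is the stable map adjoint to
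\[
BV\to B(\Sigma_2\wr U)\xrightarrow{\theta}QBU_+.
\]
Equivalently, it is the Pontryagin--Thom collapse for the embedding of the covering as the unit sphere bundle of its associated line bundle $\lambda$; see \cite{KP} and \cite[Chapter 4]{Ad}. This collapse is the connecting map of the pair $(D(\lambda),S(\lambda))$, twisted by $-\lambda$. Hence there is a cofiber sequence
\begin{equation}\label{thom}
\Th(-\lambda)\to\Sigma^\infty BV_+\xrightarrow{\mathrm{tr}}\Sigma^\infty BU_+.
\end{equation}

\begin{corollary}[Raptis]
Let $\gamma_1$ be the universal line bundle and $\delta_2$ the determinant line bundle over $BO(2)$. There are weak equivalences of infinite loop spaces
\[
B\mathbb{A}_2\simeq\Omega^{\infty-1}\Th(-\gamma_1),\qquad
B\cA_{0,2}\simeq\Omega^{\infty-1}\Th(-\delta_2).
\]
\end{corollary}
\begin{proof}
For $d=2$, the first map of Corollary \ref{mainA} is the transfer for $1\subset\Sigma_2$.

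For $(g,d)=(0,2)$, mark the poles of $S^2$, and choose round discs about them that are exchanged by a half-turn. The stabiliser $O(2)\subset SO(3)$ of the polar axis then lies in $\Diff_e$. Its inclusion in $\Diff^+(\Sigma_0^{(2)})$ is a weak equivalence, because $SO(3)\simeq\Diff^+(S^2)$ \cite{Sm} and the space of unordered pairs of distinct points of $S^2$ deformation retracts to the space $SO(3)/O(2)$ of antipodal pairs. The group $O(2)$ acts freely and transitively on $\partial F$, so $\rho$ restricts to the homomorphism $O(2)\to\Sigma_2\wr SO(2)$ described above. Thus the first map of Theorem \ref{mainB} is the transfer for $SO(2)\subset O(2)$.

In both cases the proof of Theorem \ref{general} identifies the spectrum of the category with the cofiber of the transfer. By \eqref{thom}, this is $\Sigma\Th(-\lambda)$.
\end{proof}

\begin{thebibliography}{GMTW}

\bibitem[Ad]{Ad} J. F. Adams, \emph{Infinite loop spaces}, Ann. of Math. Studies 90, Princeton University Press, 1978.

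\bibitem[BS]{BS} S. Barkan and J. Steinebrunner, \emph{The equifibered approach to $\infty$-properads}, arXiv:2211.02576.

\bibitem[BF]{BF} A. K. Bousfield and E. M. Friedlander, \emph{Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets}, Lecture Notes in Math. 658, Springer, 1978, 80--130.

\bibitem[ES]{ES} C. J. Earle and A. Schatz, \emph{Teichm\"uller theory for surfaces with boundary}, J. Differential Geom. 4 (1970), 169--185.

\bibitem[GMTW]{GMTW} S. Galatius, I. Madsen, U. Tillmann and M. Weiss, \emph{The homotopy type of the cobordism category}, Acta Math. 202 (2009), 195--239.

\bibitem[Gi]{Gi} J. Giansiracusa, \emph{The circle transfer and cobordism categories}, arXiv:1711.09433.

\bibitem[Gm]{Gm} A. Gramain, \emph{Le type d'homotopie du groupe des diff\'eomorphismes d'une surface compacte}, Ann. Sci. \'Ecole Norm. Sup. (4) 6 (1973), 53--66.

\bibitem[Gr]{Gr} D. Grayson, \emph{Higher algebraic $K$-theory II (after Daniel Quillen)}, Lecture Notes in Math. 551, Springer, 1976, 217--240.

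\bibitem[KP]{KP} D. S. Kahn and S. B. Priddy, \emph{Applications of the transfer to stable homotopy theory}, Bull. Amer. Math. Soc. 78 (1972), 981--987.

\bibitem[Pa]{Pa} R. S. Palais, \emph{Local triviality of the restriction map for embeddings}, Comment. Math. Helv. 34 (1960), 305--312.

\bibitem[Ra]{Ra} G. Raptis, \emph{On the homotopy type of certain cobordism categories of surfaces}, Int. Math. Res. Not. 2014, no. 8, 2037--2089; arXiv:1008.5089.

\bibitem[Re]{Re} C. Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001), 973--1007.

\bibitem[Se]{Se} G. Segal, \emph{Categories and cohomology theories}, Topology 13 (1974), 293--312.

\bibitem[Sm]{Sm} S. Smale, \emph{Diffeomorphisms of the $2$-sphere}, Proc. Amer. Math. Soc. 10 (1959), 621--626.

\bibitem[St]{St} J. Steinebrunner, \emph{The surface category and tropical curves}, arXiv:2111.14757.

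\bibitem[Th]{Th} R. W. Thomason, \emph{First quadrant spectral sequences in algebraic $K$-theory via homotopy colimits}, Comm. Algebra 10 (1982), 1589--1668.

\bibitem[Ti]{Ti} U. Tillmann, \emph{On the homotopy of the stable mapping class group}, Invent. Math. 130 (1997), 257--275.

\bibitem[Wa]{Wa} F. Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture Notes in Math. 1126, Springer, 1985, 318--419.

\end{thebibliography}
\end{document}
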